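\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ordo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\mb}{\binom{n}{\lfloor n/2\rfloor}}
\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A bound linear in the height on the largest family of subsets avoiding a poset of slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
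\maketitle

\begin{abstract}
Write $\La(n,P)$ for the largest size of a family of subsets of $[n]$ with no weak copy of the poset $P$, and $h(P)$ for the height of $P$. Gr\'osz, Methuku and Tompkins proved that $\La(n,P)=\Ordo\big(h(P)\log(\abs P/h(P)+2)\big)\mb$. For trees, Bukh proved that the correct coefficient is $h(P)-1$, whatever the size of $P$.

We show that $\La(n,P)=\Theta_c(h(P))\mb$ for every poset of height at least two whose Hasse diagram has at most $2^{cr^{1/70}}$ vertices in each ball of radius $r$. This determines the order of magnitude for grids and for all other posets of polynomial growth. The statement is false if $1/70$ is replaced by any exponent above $1/2$. If the girth and the height are also large, we obtain the coefficient $(1+o(1))h(P)$, so that the middle levels are nearly optimal. For Hasse diagrams of bounded degree which are planar, or exclude any fixed minor, we show that the coefficient is at most $h(P)$ times a power of $\log h(P)$.
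\end{abstract}

\section{Introduction}

We order the power set $2^{[n]}$ of $[n]=\{1,\ldots,n\}$ by inclusion. A family $\A\subseteq2^{[n]}$ \emph{contains} a finite poset $P$ if there is an injection $\varphi:P\to\A$ with $\varphi(p)\subseteq\varphi(p')$ whenever $p\le p'$. Otherwise it is \emph{$P$-free}. The largest size of a $P$-free family is denoted by $\La(n,P)$, and the number of elements in a longest chain of $P$ by $h(P)$. Logarithms are to base $2$.

Sperner \cite{sperner} and Erd\H os \cite{erdos45} determined $\La(n,P)$ when $P$ is a chain. For any $P$, the middle $h(P)-1$ levels show that
\begin{equation}\label{trivial}
\La(n,P)\ge(h(P)-1-o(1))\mb .
\end{equation}
This is sharp for trees.

\begin{theorem}[Bukh \cite{bukh}]\label{bukh}
If the Hasse diagram of $P$ is a tree, then $\La(n,P)=(h(P)-1+o(1))\mb$.
\end{theorem}

Bukh \cite{bukh} and Griggs and Lu \cite{griggslu} conjectured that a union of middle levels is asymptotically optimal for every $P$. Ellis, Ivan and Leader \cite{eil} disproved this. Tompkins \cite{tompkins} recently showed that it fails even for the four-element diamond, by constructing diamond-free families of size more than $2.147\mb$.

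For arbitrary posets, upper bounds in terms of $\abs P$ and $h(P)$ were found by Burcsi and Nagy \cite{bn} and by Chen and Li \cite{cl}. The right order in these two parameters is as follows.

\begin{theorem}[Gr\'osz, Methuku, Tompkins \cite{gmt}]\label{gmt}
For every poset $P$ and all large $n$,
\[
\La(n,P)=\Ordo\left(h(P)\log\left(\frac{\abs P}{h(P)}+2\right)\right)\mb .
\]
\end{theorem}

Theorem \ref{gmt} is attained by complete multilevel posets, and its proofs treat every poset as if it were complete. It is natural to ask which posets behave like trees instead, in the sense that the height alone controls $\La(n,P)$. We prove that this happens whenever the Hasse diagram grows slowly, however many cycles it has.

Distances, degrees and girth in $P$ will refer to its Hasse diagram, viewed as an undirected graph. We say that $P$ has \emph{growth at most $f(r)$} if every ball of radius $r\ge1$ has at most $f(r)$ elements.

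\begin{theorem}\label{mainthm}
For every $c>0$ there is a constant $C$ such that every poset $P$ of growth at most $2^{cr^{1/70}}$ satisfies
\[
\La(n,P)\le C\,h(P)\mb
\]
for all large $n$.
\end{theorem}

By \eqref{trivial}, this is the correct order of magnitude. For example, let $[t]^d$ be the product of $d\ge2$ chains with $t$ elements each. Theorem \ref{gmt} gives a coefficient of order $t\log t$, whereas Theorem \ref{mainthm} gives the following.

\begin{corollary}\label{grid}
For fixed $d$, every $t\ge2$ and all large $n$, we have $\La(n,[t]^d)=\Theta_d(t)\mb$.
\end{corollary}

When there are no short cycles, we also obtain the right constant. This is an approximate extension of Theorem \ref{bukh} to posets that are only locally trees.

\begin{theorem}\label{girth}
For all $c,\varepsilon>0$ there is an $\ell$ with the following property. If $P$ has growth at most $2^{cr^{1/70}}$, and both its girth and its height are at least $\ell$, then for all large $n$,
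\[
\La(n,P)\le(1+\varepsilon)\,h(P)\mb .
\]
\end{theorem}

The girth assumption is needed. Indeed, $k$ copies of the family of Tompkins, placed on disjoint triples of levels near the middle, contain no tower of $k$ diamonds. This tower has linear growth and height $2k+1$. The next proposition shows that a growth assumption is needed in both theorems, and that it must be of the stretched exponential kind.

\begin{proposition}\label{lowerbound}
For every $\frac12<\alpha<1$ there are $c,c'>0$ and posets $P$ of arbitrarily large height and girth, with growth at most $2^{cr^\alpha}$, such that $\La(n,P)\ge c'\,h(P)^{2\alpha}\mb$ for all large $n$.
\end{proposition}

Planar Hasse diagrams may grow exponentially, but for them our method loses only a logarithmic power.

\begin{theorem}\label{minor}
For every graph $G$ there is a constant $C$ with the following property. If the Hasse diagram of $P$ has no $G$-minor and has maximum degree at most $\Delta$, where $\Delta\ge2$, then for all large $n$,
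\[
\La(n,P)\le C\,h(P)\,\log^{31}(2h(P))\,\log\Delta\,\mb .
\]
\end{theorem}

We do not know the critical exponent in Theorem \ref{mainthm}, which lies between $1/70$ and $1/2$. Nor do we know whether the power of $\log h(P)$ in Theorem \ref{minor} is necessary.

The proofs cut $P$ into pieces, cut these into smaller pieces, and so on. The number of rounds is unbounded, so we cannot afford to lose a constant factor in each. Our main tool, Lemma \ref{frame}, performs one round at a loss of a factor $1+o(1)$. It finds many parallel chains in $2^{[n]}$ which meet a given family at nearly the same pace. Pieces of $P$ that lie side by side are then embedded along different chains. In poset Ramsey theory, Axenovich and Walzer \cite{aw} used the related device of reserving some coordinates to separate elements while the others advance along a chain.

In Section \ref{secchains} we compare a random chain with its translates. In Section \ref{secframes} we prove the main tool and derive an embedding lemma. Section \ref{secmain} contains the proofs of Theorems \ref{mainthm} and \ref{girth}, and Section \ref{secminor} those of Theorem \ref{minor} and Proposition \ref{lowerbound}.

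\section{Parallel chains}\label{secchains}

The \emph{Lubell function} $l_n(\A)=\sum_{A\in\A}\binom n{\abs A}^{-1}$ is the expected number of members of $\A$ on a random maximal chain. We call these members the \emph{hits} of the chain. All random choices are uniform, and $A+x$ stands for $A\cup\{x\}$. Implied constants in this section are absolute.

Our aim is to show that adding a small random set to every member of a random chain barely changes the running count of hits. For a finite real sequence $D$ and $a\ge0$, define the \emph{truncated variation}
\[
\TV_a(D)=\max\sum_i\big(\abs{D(t_i')-D(t_i)}-a\big)_+ ,
\]
where the maximum is over all $t_1\le t_1'\le t_2\le t_2'\le\cdots$. It is nonincreasing in $a$. It does not change if we reverse $D$, add a constant to it, or repeat some of its terms in place. Moreover,
\begin{equation}\label{subadd}
\TV_{a+a'}(D+D')\le\TV_a(D)+\TV_{a'}(D').
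\end{equation}
We start with a standard stopping time estimate.

\begin{lemma}\label{mart}
If $M(0),\ldots,M(z)$ is a martingale and $a>0$, then $\E\TV_a(M)\le\frac2a\,\E(M(z)-M(0))^2$.
\end{lemma}

\begin{proof}
Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$, if any, at which $M$ differs from $M(\tau_j)$ by at least $a/2$. The sequence $M$ stays within $a/2$ of its value at the most recent $\tau_j$. Hence
\[
\TV_a(M)\le\sum_j\abs{M(\tau_{j+1})-M(\tau_j)}\le\frac2a\sum_j(M(\tau_{j+1})-M(\tau_j))^2 .
\]
Take expectations and use the orthogonality of martingale increments between stopping times.
\end{proof}

We will write the difference of two hit counts as a forward martingale, plus a backward martingale, plus a small error. This is a discrete relative of the decomposition of Lyons and Zheng \cite{lz}.

We need the usual harmonic analysis on a level (see \cite{filmus}). The real functions on the $u$-subsets of an $m$-set form an orthogonal sum of spaces $W_j$, $0\le j\le\min(u,m-u)$. Here $W_0\oplus\cdots\oplus W_j$ consists of the polynomials of degree at most $j$ in the indicators of the elements. The Johnson graph joins two $u$-sets if they share $u-1$ elements. It has degree $u(m-u)$, and its Laplacian has eigenvalue $j(m+1-j)$ on $W_j$. The averaging operators between levels $u-1$ and $u$ map $W_j$ into $W_j$, and their squared norm there is
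\begin{equation}\label{singular}
1-\frac{j(m+1-j)}{u(m+1-u)} .
\end{equation}

\begin{lemma}\label{split}
Let $\abs V=m$, $1\le u\le m-1$ and $v=\min(u,m-u)$. Let $f$ be the indicator of a family of $u$-subsets of $V$ of density $\delta$. Choose a random $(u-1)$-set $A\subseteq V$ and distinct random $x,y\in V\setminus A$, and put $B=A+y$. Then
\[
f(A+x)-f(B)=\xi+\eta+b(x),
\]
where $\xi$ and $\eta$ are functions of $(A,B,x)$ with $\E[\xi\mid A,x]=\E[\eta\mid B,x]=0$, and
\[
\E\xi^2+\E\eta^2\le32\delta,\qquad\E\abs{b(x)}=\Ordo(\delta^{3/4}v^{-1/2}).
\]
\end{lemma}

\begin{proof}
Fix $x$ for the moment. Then $A\subset B$ is a random pair on levels $u-1$ and $u$ of $V\setminus\{x\}$. Let $\mathcal E_j$ be the space of functions $g_1(A)+g_2(B)$, where $g_1$ and $g_2$ lie in the spaces $W_j$ of these two levels. The spaces $\mathcal E_0,\ldots,\mathcal E_v$ are mutually orthogonal, and $\mathcal E_0$ consists of the constants.

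Let $E_A$ and $E_B$ denote conditional expectation given $A$ and given $B$, and put $\Pi=2I-E_A-E_B$. On $\mathcal E_j$, the operators $E_A$ and $E_B$ are orthogonal projections. By \eqref{singular}, with $m-1$ in place of $m$, their product has norm $\rho_j$, where
\[
1-\rho_j^2=\frac{j(m-j)}{u(m-u)} .
\]
The sum of two such projections has norm at most $1+\rho_j$. So $\Pi$ preserves $\mathcal E_j$, and its eigenvalues there are at least $1-\rho_j\ge(1-\rho_j^2)/2$.

Write $f=\sum_kf_k$ with $f_k\in W_k$ on level $u$ of $V$, so that $\sum_k\E f_k^2=\delta$. Let $d_k=f_k(A+x)-f_k(B)$ and $d=\sum_kd_k$. For fixed $x$, both $f_k(A+x)$ and $f_k(B)$ are polynomials of degree at most $k$. They are orthogonal to all polynomials of degree at most $k-2$, because multiplying by the indicator that $x$ is present, or that it is absent, raises the degree by at most one. Thus $d_0=0$ and $d_k\in\mathcal E_{k-1}\oplus\mathcal E_k$ for $k\ge1$.

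When $x$ is random too, $(A+x,B)$ is a random edge of the Johnson graph, so
\[
\E d_k^2=\frac{2k(m+1-k)}{u(m-u)}\,\E f_k^2 .
\]
Let $e_j$ be the component of $d$ in $\mathcal E_j$. For $1\le j\le v$, both $j(m+1-j)$ and $(j+1)(m-j)$ are at most $2j(m-j)$. Therefore
\[
\E e_j^2\le2\E d_j^2+2\E d_{j+1}^2\le8(1-\rho_j^2)(\E f_j^2+\E f_{j+1}^2),
\]
where $f_{v+1}=0$. For each $x$ put $b(x)=e_0$ and $g=\sum_{j\ge1}\Pi^{-1}e_j$, and let $\xi=g-E_Ag$ and $\eta=g-E_Bg$. Then $\xi+\eta=d-b(x)$, the two conditional expectations vanish, and
\[
\E\xi^2+\E\eta^2=\E[g\cdot\Pi g]\le\sum_{j\ge1}\frac{2\,\E e_j^2}{1-\rho_j^2}\le32\delta .
\]

It remains to bound $b$. If $Y$ is a random $u$-subset of $V$, then
\[
b(x)=\E[f(Y)\mid x\in Y]-\E[f(Y)\mid x\notin Y]=\frac{m^2}{u(m-u)}\Cov(f(Y),1_{x\in Y}).
\]
These numbers sum to zero. With $U=\{x:b(x)>0\}$, we get
\[
\E\abs{b(x)}=\frac{2m}{u(m-u)}\Cov(f(Y),\abs{Y\cap U})\le\frac4v\,\delta^{3/4}\,\big\|\abs{Y\cap U}-\E\abs{Y\cap U}\big\|_4
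\]
by H\"older's inequality. The last norm is $\Ordo(\sqrt v)$ by Hoeffding's bound for sampling without replacement \cite{hoeffding}, applied to $Y$ or to its complement.
\end{proof}

\begin{lemma}\label{one}
Let $f$ be the indicator of a family in $2^V$ with Lubell function $L$, where $\abs V=m\ge1$. Choose a random $x\in V$ and a random maximal chain $C_0\subset\cdots\subset C_{m-1}$ of $2^{V\setminus\{x\}}$. For $-1\le t\le m-1$ put $D(t)=\sum_{u=0}^t(f(C_u+x)-f(C_u))$. Then for every $a>0$,
\[
\E\TV_{2a+2}(D)=\Ordo(L/a+L^{3/4}).
\]
\end{lemma}

\begin{proof}
For $t\ge0$ we have
\[
D(t)=\big(f(C_t+x)-f(\emptyset)\big)+\sum_{u=1}^t\big(f(C_{u-1}+x)-f(C_u)\big).
\]
The first term stays in $[-1,1]$, so its $\TV_2$ is zero. Let $\delta_u$ be the density of the family on level $u$, and split the $u$th summand as $\xi_u+\eta_u+b_u(x)$ by Lemma \ref{split}.

The $\xi_u$ are martingale differences when we reveal $x$ and then the chain from the bottom. The $\eta_u$ are martingale differences when we reveal $x$ and then the chain from the top. By Lemma \ref{mart}, each of the two sequences of partial sums has expected $\TV_a$ at most $64L/a$. Finally, H\"older's inequality gives
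\[
\sum_u\E\abs{b_u(x)}=\Ordo\bigg(\Big(\sum_u\delta_u\Big)^{3/4}\Big(\sum_u\min(u,m-u)^{-2}\Big)^{1/4}\bigg)=\Ordo(L^{3/4}),
\]
which bounds the expected $\TV_0$ of the remaining part. Now apply \eqref{subadd}.
\end{proof}

\begin{lemma}\label{many}
Let $f$ be the indicator of $\A\subseteq2^{[n]}$, and suppose $l_n(\A)\le L$. Choose a random set $W\subseteq[n]$ of a given size, a random $S\subseteq W$ of a given size $k\le L$, and a random maximal chain $(C_t)$ of $2^{[n]\setminus W}$. Put $D_S(t)=\sum_{u=0}^t(f(C_u\cup S)-f(C_u))$. Then
\[
\E\TV_{4\sqrt{kL}}(D_S)=\Ordo(k^{1/4}L^{3/4}).
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. For $0\le r<k$, let $D^{(r)}$ be the part of the sum with $u\equiv r\pmod k$, and ignore the residues for which there are no such terms. Let $V$ be the unordered collection consisting of $S$ and the $k$-sets $C_{r+k}\setminus C_r,\ C_{r+2k}\setminus C_{r+k},\ldots$\,. Given $C_r$ and $V$, the set $S$ is a random member of $V$, and the other members appear along the chain in random order.

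Thus Lemma \ref{one} applies to $D^{(r)}$, with the function $T\mapsto f(C_r\cup\bigcup T)$ on $2^V$. Let $L_r$ be the corresponding Lubell function. The union of $C_r$ with $j$ random members of $V$ is a random $(r+jk)$-subset of $[n]$, so $\sum_r\E L_r\le L$.

Take $a=\sqrt{L/k}\ge1$. Then $k(2a+2)\le4\sqrt{kL}$, so \eqref{subadd} and concavity give
\[
\E\TV_{4\sqrt{kL}}(D_S)=\Ordo\Big(\sum_r\E\big[L_r/a+L_r^{3/4}\big]\Big)=\Ordo\big(\sqrt{kL}+k^{1/4}L^{3/4}\big).
\]
Since $k\le L$, the second term is the larger.
\end{proof}

\section{Frames and an embedding lemma}\label{secframes}

Fix a family $\A$. For $A\subseteq B$, let $l(A,B)$ be the expected number of hits of a random maximal chain of the interval $[A,B]=\{Y:A\subseteq Y\subseteq B\}$. For a nonempty poset $Q$, let $\lambda(Q)$ be the supremum of the Lubell functions of all $Q$-free families, over all ground sets. A chain of $\abs Q$ sets contains $Q$, so $\lambda(Q)\le\abs Q-1$. If $l(A,B)>\lambda(Q)$, then $\A\cap[A,B]$ contains $Q$.

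Fix $\mu\ge0$. Call an interval \emph{rich} if it has a subinterval $[A,B]$ with $l(A,B)>\mu$. We cut a chain $E_0\subset E_1\subset\cdots\subset E_z$ greedily into \emph{stretches}. The first stretch begins at time $0$. A stretch that begins at time $\alpha$ ends at the first $t\ge\alpha$ for which $[E_\alpha,E_t]$ is rich, and is then called rich itself. The next stretch begins at time $t+1$. If there is no such $t$, the stretch ends with the chain.

The next lemma says that there is about one rich stretch, or more, for every $\mu+1$ hits. Its first step is the partition method of Griggs, Li and Lu \cite{gll}.

\begin{lemma}\label{stretch}
Let $E_0\subset\cdots\subset E_z$ be a random maximal chain of an interval, and let $N(t)$ count its hits up to time $t$. There is a martingale $R$ with $R(0)=0$ and $\E R(z)^2\le2(\mu+1)\E N(z)$ such that, for all $t<t'$, the number of rich stretches contained in $(t,t']$ is at least
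\[
\frac{(N(t')-N(t))-(R(t')-R(t))}{\mu+1}-2 .
\]
\end{lemma}

\begin{proof}
Let $\F_t$ be the history up to time $t$, and suppose that the stretch containing $t$ began at time $\alpha$. Let $\mathcal D$ consist of those $B\in\A$ with $B\supseteq E_t$ for which $[E_\alpha,B]$ is not rich. Given that $B$ is the last member of $\mathcal D$ on the chain, the part of the chain from $E_t$ to $B$ is uniform, and so it has $l(E_t,B)\le\mu$ hits on average. The stretch has at most one further hit, at its final time. Consequently, given $\F_t$, the expected number of hits of the current stretch at times $t$ or later is at most $\mu+1$.

Let the $j$th stretch begin at time $\alpha_j$ and contain $Y_j$ hits. Define the martingale
\[
R(t)=\sum_{j:\,\alpha_j\le t}\big(\E[Y_j\mid\F_t]-\E[Y_j\mid\F_{\alpha_j}]\big).
\]
Counting the pairs of hits in a stretch according to the earlier one, we obtain
\[
\E R(z)^2\le\sum_j\E Y_j^2\le2(\mu+1)\E N(z).
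\]

Let $Y^*(t)\in[0,\mu+1]$ be the expected number of hits of the current stretch after time $t$, given $\F_t$. Then
\[
N(t)+Y^*(t)=R(t)+\sum_{j:\,\alpha_j\le t}\E[Y_j\mid\F_{\alpha_j}].
\]
So if $b$ stretches begin in $(t,t']$, then $N(t')-N(t)\le R(t')-R(t)+(b+1)(\mu+1)$. All of these stretches, except perhaps the last, are rich and contained in $(t,t']$.
\end{proof}

A family $\mathcal G$ \emph{shatters} a set $X$ if every subset of $X$ equals $T\cap X$ for some $T\in\mathcal G$. Pajor's form of the Sauer--Shelah lemma \cite{pajor} says that $\mathcal G$ shatters at least $\abs{\mathcal G}$ sets.

\begin{lemma}\label{shatter}
Let $s$ and $K$ be positive integers and $\abs V=16sK$. If $\mathcal G$ contains at least half of the subsets of $V$, then it shatters a random $K$-subset of $V$ with probability at least $1-\frac1{2s}$.
\end{lemma}

\begin{proof}
Let $p_j$ be the probability that a random $j$-set is shattered. It is nonincreasing in $j$. At least half of all subsets of $V$ are shattered. By Chebyshev's inequality, at most a quarter of all subsets have fewer than $4sK$ elements. Hence $p_{4sK}\ge1/4$.

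The union of $4s$ independent random $K$-sets is uniform given its size, so it is shattered with probability at least $1/4$. When this happens, each of the $K$-sets is shattered. Thus $p_K\ge4^{-1/(4s)}\ge1-\frac1{2s}$.
\end{proof}

\begin{definition}
A \emph{frame} is a chain $F_0\subseteq F_1\subseteq\cdots\subseteq F_s$ of subsets of $[n]$. A set $\sigma$ disjoint from $F_s$ is \emph{$(q,\mu)$-usable} if for every $i\in[s]$ there are sets
\[
F_{i-1}\cup\sigma\subsetneq A_1\subseteq B_1\subsetneq A_2\subseteq B_2\subsetneq\cdots\subsetneq A_q\subseteq B_q\subseteq F_i\cup\sigma
\]
with $l(A_j,B_j)>\mu$ for all $j$.
\end{definition}

We can now state the main tool. The threshold in it is close to $sq\mu$, the total Lubell function of the intervals required for just one usable set.

\begin{lemma}\label{frame}
There is an absolute constant $C_0$ with the following property. Let $s\ge2$, $K\ge1$ and $q\ge C_0s^5$ be integers, let $\mu+1\ge s^{13}K$, and suppose that
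\[
l_n(\A)\ge(s+4)\,q\,(\mu+1).
\]
\begin{enumerate}
\item[(a)] There are a frame $F_0\subseteq\cdots\subseteq F_s$ and a $K$-set all of whose subsets are $(q,\mu)$-usable.
\item[(b)] Suppose also that the members of $\A$ have size at most $2n/3$, that $\A$ has no chain of more than $z$ sets, and that $n$ is large in terms of $s$, $K$ and $z$. Then there are a frame and disjoint $z$-sets $V_1,\ldots,V_K$ such that every subset of $\bigcup_i V_i$ with at most one element in each $V_i$ is $(q,\mu)$-usable.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\ceil{(1+1/s)(q+2)(\mu+1)}$ and $L=2sm$. If $C_0$ is large, the hypothesis gives $l_n(\A)\ge(s+1)m+16s^2K+1$. After deleting members of $\A$, we may assume that this still holds and that $l_n(\A)\le L$.

Choose disjoint random sets $X,Z_1,\ldots,Z_s$ with $\abs X=K$ and $\abs{Z_i}=(16s-1)K$. Their union $W$ has at most $16s^2K$ elements. Let $(C_t)$ be a random maximal chain of $2^{[n]\setminus W}$. Its expected number of hits at positive times is at least $l_n(\A)-\abs W-1\ge(s+1)m$.

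Let $t_0=0$, and let $t_j$ be the time of the $(jm)$th of these hits, if it exists. We call the time intervals $(t_{j-1},t_j]$ \emph{windows}. Group the windows, in order, into \emph{blocks} of $s$, and discard an incomplete final block. The expected number of blocks is at least $(s+1)m/(sm)-1=1/s$.

For $S\subseteq W$, call a window \emph{bad for $S$} if it contains fewer than $q$ rich stretches of the chain $(C_t\cup S)$. This depends on $W$, $S$ and $(C_t)$, but not on how $W$ is divided into $X,Z_1,\ldots,Z_s$. We claim that, for a random $S\subseteq W$ of any given size $k$,
\begin{equation}\label{fewbad}
\E[\text{number of windows that are bad for }S]\le\frac1{8s^2}.
\end{equation}
Let $D_S$ be as in Lemma \ref{many}, and let $R$ be the martingale of Lemma \ref{stretch} for $(C_t\cup S)$. Write $\Delta D_S$ and $\Delta R$ for their increments over a window. The chain $(C_t\cup S)$ has $m+\Delta D_S$ hits in that window. If the window is bad, Lemma \ref{stretch} therefore gives
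\[
\abs{\Delta D_S}+\abs{\Delta R}>m-(q+2)(\mu+1)\ge\frac m{s+1}\ge4a,\qquad\text{where }a=\frac m{8s}.
\]
So there are at most $(\TV_a(D_S)+\TV_a(R))/a$ bad windows. We have $m\ge C_0s^{18}K$, and hence $k/m\le16/(C_0s^{16})$. In particular $4\sqrt{kL}\le a$. The chain $(C_t\cup S)$ has at most $L$ hits on average. Lemmas \ref{many}, \ref{mart} and \ref{stretch} now give
\[
\frac{\E\TV_a(D_S)}a=\Ordo\big((k/m)^{1/4}s^{7/4}\big)=\Ordo\big(C_0^{-1/4}s^{-2}\big),\qquad
\frac{\E\TV_a(R)}a\le\frac{4(\mu+1)L}{a^2}\le\frac{512s^3}q\le\frac{512}{C_0s^2}.
\]
This proves \eqref{fewbad} for large $C_0$.

Consider the $i$th window of a block. Let $\mathcal G$ be the family of those $T\subseteq X\cup Z_i$ for which this window is not bad for $Z_1\cup\cdots\cup Z_{i-1}\cup T$. Call the window \emph{weak} if $\mathcal G$ contains fewer than half of the subsets of $X\cup Z_i$. Call a block \emph{good} if each of its $s$ families $\mathcal G$ shatters $X$.

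For a random $T\subseteq X\cup Z_i$, the set $Z_1\cup\cdots\cup Z_{i-1}\cup T$ is uniform in $W$, given its size, $W$ and $(C_t)$. By \eqref{fewbad}, summed over $i$, the expected number of weak windows is at most $2s/(8s^2)=1/(4s)$.

Now condition on $W$, $(C_t)$, $Z_1,\ldots,Z_{i-1}$ and $X\cup Z_i$. This determines the family $\mathcal G$ of the $i$th window of each block, while $X$ is still a random $K$-subset of $X\cup Z_i$. If the window is not weak, then by Lemma \ref{shatter} the set $X$ fails to be shattered with probability at most $1/(2s)$. It follows that
\[
\E[\text{number of good blocks}]\ge\frac12\,\E[\text{number of blocks}]-\frac1{4s}\ge\frac1{4s}.
\]

Take a good block, relabel the endpoints of its windows as $t_0<\cdots<t_s$, and put
\[
F_i=C_{t_i}\cup Z_1\cup\cdots\cup Z_i .
\]
Given $\sigma\subseteq X$ and $i\in[s]$, choose $T$ in the $i$th family $\mathcal G$ with $T\cap X=\sigma$. For $t_{i-1}<t\le t_i$, the sets $C_t\cup Z_1\cup\cdots\cup Z_{i-1}\cup T$ properly contain $F_{i-1}\cup\sigma$ and are contained in $F_i\cup\sigma$. They include $q$ rich stretches, and these supply the intervals $[A_j,B_j]$. This proves (a).

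In (b) there are at most $z$ blocks. So for some $j$, the $j$th block exists and is good with probability at least $1/(4sz)$. The frame of this block is determined by $Z_1,\ldots,Z_s$ and $C_0,\ldots,C_{\floor{2n/3}}$. Given these sets, $X$ is a random $K$-subset of the remaining elements, of which there are at least $n/4$. Hence, for one frame, a proportion at least $1/(4sz)$ of these $K$-sets satisfy (a). By a theorem of Erd\H os \cite{erdos64}, a $K$-uniform hypergraph of fixed positive density on sufficiently many vertices contains a complete $K$-partite hypergraph with parts of size $z$. Its parts are the required $V_1,\ldots,V_K$.
\end{proof}

Lu \cite{lu} used complete partite hypergraphs in a similar way to embed crowns.

We next describe how to cut a poset $P$. The \emph{rank} of $p\in P$ is the size of a longest chain of $P$ with top element $p$. A subset of $P$ has \emph{span at most $H$} if its ranks lie in an interval of $H$ integers. Subsets carry the order induced from $P$. Two comparable elements of a subset of span at most $H$ are at distance less than $H$ in $P$.

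A \emph{decomposition of depth at most $w$} of $Q\subseteq P$ is a partition of $Q$ into classes, each with a \emph{depth} in $[w]$, subject to one condition: if $p<p'$ lie in different classes, then the class of $p$ has the smaller depth.

An \emph{$H$-colouring} of $P$ is a partition of $P$ into coloured \emph{clusters} such that distinct clusters of the same colour are at distance more than $2H$. Suppose that it has at most $w$ colours and clusters of size at most $M$, and let $Q\subseteq P$ have span at most $H$. For $p\in Q$, let $\kappa(p)$ be the set of clusters that meet $\{p'\in Q:p'\le p\}$. This set contains the cluster of $p$, it has at most one cluster of each colour, and $p\le p'$ implies $\kappa(p)\subseteq\kappa(p')$. Therefore the fibres of $\kappa$, with depths $\abs{\kappa(p)}$, form a decomposition of $Q$ of depth at most $w$, whose classes have size at most $wM$. We call it the decomposition \emph{given by the colouring}.

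\begin{lemma}\label{embed}
Let $t,w,q,H'$ be positive integers, put $s=t+w$, and suppose that $q\ge C_0s^5$. Let $Q\subseteq P$ have span at most $tqH'$ and a decomposition of depth at most $w$. Suppose that $\lambda(Q')\le\mu$ for every nonempty $Q'$ which lies in one class and has span at most $H'$.
\begin{enumerate}
\item[(a)] If $\mu+1\ge s^{13}w\ceil{\log(\abs Q+1)}$, then $\lambda(Q)+1\le(s+5)q(\mu+1)$.
\item[(b)] Suppose that $Q=P$ and that the decomposition is given by an $H$-colouring with at most $w$ colours, where $H\ge h(P)$. If $\mu+1\ge s^{13}w$, then $\La(n,P)\le(s+5)q(\mu+1)\mb$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\A$ contains $Q$ if there are a frame and distinct $(q,\mu)$-usable sets $\sigma(\Gamma)$, one for each class $\Gamma$, such that $\sigma(\Gamma)\subseteq\sigma(\Gamma')$ whenever an element of $\Gamma$ lies below an element of $\Gamma'$.

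Divide the ranks of $Q$ into $tq$ slabs of $H'$ consecutive ranks, indexed in lexicographic order by $(i,j)\in[t]\times[q]$. Consider the part of a class $\Gamma$ of depth $d$ that lies in slab $(i,j)$. We embed it into $\A\cap[A_j,B_j]$, where $[A_j,B_j]$ is the $j$th interval between $F_{i+d-1}\cup\sigma(\Gamma)$ and $F_{i+d}\cup\sigma(\Gamma)$. This is possible because $l(A_j,B_j)>\mu$.

Call the resulting map $\varphi$. For $p\in\Gamma$ we have $\varphi(p)\setminus F_s=\sigma(\Gamma)$, and later slabs of a class use intervals lying strictly above those of earlier slabs. So $\varphi$ is injective, and it preserves the order within each class. If $p<p'$ lie in different classes, then, with the obvious notation, $i\le i'$ and $d<d'$. Hence
\[
\varphi(p)\subseteq F_{i+d}\cup\sigma(\Gamma)\subseteq F_{i'+d'-1}\cup\sigma(\Gamma')\subseteq\varphi(p').
\]

For (a), let $l_n(\A)\ge(s+4)q(\mu+1)$. Apply Lemma \ref{frame}(a) with $K=w\ceil{\log(\abs Q+1)}$, and divide the resulting $K$-set into equal parts $X_1,\ldots,X_w$. Give each class of depth $d$ its own nonempty subset of $X_d$, and add $X_1\cup\cdots\cup X_{d-1}$ to it. These sets have the required properties. Thus $\lambda(Q)\le(s+4)q(\mu+1)$.

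For (b), let $\A$ be $P$-free, and discard its members of size greater than $2n/3$. There are only $o\big(\mb\big)$ of these. It suffices to show that what remains has Lubell function less than $(s+4)q(\mu+1)$. If not, apply Lemma \ref{frame}(b) with $K=w$ and $z=\abs P$. Represent the clusters of colour $i$ by distinct elements of $V_i$, and give the class of $p$ the set of representatives of $\kappa(p)$. Again these sets have the required properties, so $\A$ contains $P$, a contradiction.
\end{proof}

\section{Slow growth and the proofs of Theorems \ref{mainthm} and \ref{girth}}\label{secmain}

Throughout this section, $P$ has growth at most $2^{cr^{1/70}}$, and $\theta=1/64$. We need two ways of decomposing a poset. The first combines the random partitions of C\u alinescu, Karloff and Rabani \cite{ckr} with the Lov\'asz Local Lemma, in the spirit of Krauthgamer and Lee \cite{kl}.

\begin{lemma}\label{colouring}
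If the integer $H$ is large in terms of $c$, then $P$ has an $H$-colouring with at most $H^\theta$ colours, such that the decompositions given by it have classes of size at most $2^{H^\theta}$.
\end{lemma}

\begin{proof}
Let $g=\floor{H^\theta/20}$, and write $B(p,r)$ for the ball of radius $r$ about $p$. Since $(1+\theta)/70<\theta$, all balls of radius $40gH$ have at most $2^g$ elements.

In each of the rounds $i=1,\ldots,10g$, give the elements of $P$ new independent random labels from $[0,1]$. Say that $p$ is \emph{captured by $z$} in round $i$ if $z$ has the largest label in $B(p,2iH)$ and lies in $B(p,2(i-1)H)$. Suppose that two elements at distance at most $2H$ are captured in round $i$. Then each captor lies in both balls of radius $2iH$, so the captors coincide.

The probability that $p$ is captured in round $i$ is $\abs{B(p,2(i-1)H)}/\abs{B(p,2iH)}$. The product of these ratios is at least $2^{-g}$, so at least $9g$ of them are at least $1/2$. Hence $p$ is never captured with probability at most $2^{-9g}$. This event depends only on the labels in $B(p,20gH)$, so it is mutually independent of all but at most $2^g$ of the other such events. By the Local Lemma, there is an outcome in which every element is captured.

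Colour each element by the first round in which it is captured, and form a cluster from the elements with a given colour and captor. There are at most $10g$ colours, the clusters have size at most $2^g$, and $10g\cdot2^g\le2^{H^\theta}$.
\end{proof}

The second uses the heavy paths of Sleator and Tarjan \cite{st}.

\begin{lemma}\label{forest}
If the Hasse diagram of $Q$ is a forest, then $Q$ has a decomposition of depth at most $6\log\abs Q+3$ whose classes are chains.
\end{lemma}

\begin{proof}
Root each tree. For every vertex that has children, mark as \emph{heavy} the edge to one child with the most descendants. The heavy edges partition $Q$ into paths. Any path in the forest has at most $2\log\abs Q$ other edges, so it meets at most $2\log\abs Q+1$ heavy paths.

Call an interior vertex of a heavy path a \emph{turn} if it lies above both of its neighbours on that path, or below both. The classes are the individual turns and the segments of heavy paths left after removing the turns. They are chains. Direct the cover edges upwards and contract each class, obtaining an oriented forest. Let the depth of a class be the number of vertices on a longest directed path ending at it. This defines a decomposition.

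Of two consecutive classes on a heavy path, at least one is a turn, and a directed path cannot use both heavy edges at a turn. So a directed path contains at most three classes from each heavy path, which gives the bound.
\end{proof}

An \emph{$H$-piece} is a nonempty subset of $P$ of span at most $H$ and size at most $2^{H^{2\theta}}$. Let $T(H)$ be the least number $T\ge1$ such that $\lambda(Q)+1\le TH$ for every $H$-piece $Q$. Both theorems follow by iterating the next claim.

\begin{claim}\label{recursion}
There are an absolute constant $C_1$ and an integer $H_0=H_0(c)$ such that, for every integer $H\ge H_0$, some integer $H'$ with $\sqrt H\le H'\le H/2$ satisfies the following.
\begin{enumerate}
\item[(a)] $T(H)\le(1+C_1H^{-\theta})\,T(H')$.
\item[(b)] If $h(P)\le H$, then $\La(n,P)\le(1+C_1H^{-\theta})\,T(H')\,H\mb$ for all large $n$.
\item[(c)] If the girth of $P$ exceeds $2^{2H^{2\theta}}$, then $T(H)\le1+C_1H^{-\theta}$.
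\end{enumerate}
\end{claim}

\begin{proof}
Put
\[
w=\ceil{15H^{2\theta}},\quad t=\ceil{H^{3\theta}},\quad s=t+w,\quad q=\ceil{C_0s^5},\quad H'=\ceil{H/(tq)}.
\]
Then $tq=\Theta(H^{18\theta})$ and $H'=\Theta(H^{46\theta})$, so $\sqrt H\le H'\le H/2$ for large $H$. We also have
\begin{equation}\label{loss}
(s+5)qH'\le\frac{s+5}t\,(H+tq)\le(1+C_1H^{-\theta})H .
\end{equation}
If $\abs Q\le2^{2H^{2\theta}}$, then $s^{13}w\ceil{\log(\abs Q+1)}=\Ordo(H^{43\theta})$. Hence, for large $H$, the lower bounds on $\mu$ in Lemma \ref{embed} hold whenever $\mu+1\ge H'$.

For (a) and (b), decompose an $H$-piece, or $P$ itself, using Lemma \ref{colouring}. A nonempty subset of a class with span at most $H'$ is an $H'$-piece, because $H^\theta\le(H')^{2\theta}$. Apply Lemma \ref{embed} with $\mu+1=T(H')H'$, and then \eqref{loss}.

For (c), let $Q$ be an $H$-piece, and let $\overline Q$ consist of all $p\in P$ with $p_1\le p\le p_2$ for some $p_1,p_2\in Q$. This set has span at most $H$ and lies within distance $H$ of $Q$. So
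\[
\abs{\overline Q}\le2^{H^{2\theta}+cH^{1/70}}\le2^{2H^{2\theta}}.
\]
Since $\overline Q$ is convex, its Hasse diagram is a subgraph of that of $P$, and the girth assumption makes it a forest. By Lemma \ref{forest}, it has a decomposition into chains of depth at most $w$. A chain $Q'$ of span at most $H'$ has $\lambda(Q')+1\le H'$. Lemma \ref{embed}(a) with $\mu+1=H'$, together with \eqref{loss}, gives
\[
\lambda(Q)+1\le\lambda(\overline Q)+1\le(1+C_1H^{-\theta})H .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply part (b) of the claim with $H=\max(h(P),H_0)$. Then apply part (a) repeatedly, until the scale has dropped to some $H''<H_0$. The scale at least halves in each step, so the product of the factors $1+C_1H^{-\theta}$ is bounded by an absolute constant. Finally $T(H'')\le2^{H_0^{2\theta}}$, since $\lambda(Q)+1\le\abs Q$ for every piece. As $\max(h(P),H_0)\le H_0h(P)$, the theorem follows.
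\end{proof}

Corollary \ref{grid} follows from this and \eqref{trivial}, because $[t]^d$ has height $d(t-1)+1$ and growth at most $(2r+1)^d$. The proof also shows that $T(H)$ is bounded in terms of $c$. So if in addition $\abs P\le2^{h(P)^{1/32}}$, then $P$ is itself an $h(P)$-piece, and every $P$-free family has Lubell function $\Ordo_c(h(P))$, for every $n$.

\begin{proof}[Proof of Theorem \ref{girth}]
Let $H_1\ge H_0^2$ be large in terms of $\varepsilon$, and take $\ell>\max\big(H_1,2^{2H_1^{2\theta}}\big)$. Apply part (b) of the claim with $H=h(P)$, and then part (a) until the scale first drops below $H_1$. The final scale is at least $\sqrt{H_1}\ge H_0$, and part (c) applies to it. All scales used are at least $\sqrt{H_1}$, and each is at most half of the previous one. The product of all the factors is therefore $1+\Ordo(H_1^{-\theta/2})\le1+\varepsilon$.
\end{proof}

\section{Proofs of Theorem \ref{minor} and Proposition \ref{lowerbound}}\label{secminor}

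For Theorem \ref{minor} we replace Lemma \ref{colouring} by the following result on Assouad--Nagata dimension.

\begin{theorem}[Liu \cite{liu}, Distel \cite{distel}]\label{nagata}
For every graph $G$ there is a constant $c$ such that, for every $r\ge1$, the vertices of any graph with no $G$-minor can be partitioned into sets of three colours with the following properties. Two vertices of the same set are at distance at most $cr$, and distinct sets of the same colour are at distance more than $r$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{minor}]
Write $h=h(P)$. Constants in this proof may depend on $G$. By Theorem \ref{nagata} and the degree bound, for every $H\ge1$ there is an $H$-colouring of $P$ with three colours, such that the decompositions given by it have classes of size at most $\Delta^{c_1H}$. Put
\[
t=\ceil{\log(2h)},\quad s=t+3,\quad q=\ceil{C_0s^5},\quad b=tq,\quad T=c_2s^{13}b^2\log\Delta,
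\]
where $c_2$ is a large constant. Define $\mu_j$ by $\mu_j+1=Tb^j(1+8/t)^j$, so that $\mu_j+1=(s+5)q(\mu_{j-1}+1)$.

We show by induction on $j\ge0$ that $\lambda(Q)\le\mu_j$ for every nonempty $Q\subseteq P$ of span at most $b^j$ and size at most $\Delta^{c_1b^{j+1}}$.

For $j=0$ the poset $Q$ is an antichain, so a $Q$-free family has fewer than $\abs Q$ members. At most $2\log\abs Q+2$ levels of a Boolean lattice have size less than $\abs Q$. Hence $\lambda(Q)\le2\log\abs Q+3\le\mu_0$.

For $j\ge1$, decompose $Q$ using the $b^j$-colouring. The induction hypothesis applies to every nonempty subset of a class with span at most $b^{j-1}$. Moreover,
\[
3s^{13}\ceil{\log(\abs Q+1)}=\Ordo(s^{13}b^{j+1}\log\Delta),
\]
which is at most $\mu_{j-1}+1$ if $c_2$ is large. Lemma \ref{embed}(a), with $w=3$ and $H'=b^{j-1}$, completes the induction.

Let $J$ be the least positive integer with $b^J\ge h$. Then $J\le t$ and $b^J\le bh$. Decompose $P$ using the $b^J$-colouring, and apply Lemma \ref{embed}(b) with $\mu=\mu_{J-1}$. For large $n$ this gives
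\[
\La(n,P)\Big/\mb\le\mu_J+1\le e^8\,Tbh=\Ordo(s^{13}b^3h\log\Delta)=\Ordo(t^{31}h\log\Delta).\qedhere
\]
\end{proof}

We finish with the construction showing that faster growth cannot be allowed in Theorems \ref{mainthm} and \ref{girth}.

\begin{proof}[Proof of Proposition \ref{lowerbound}]
There are constants $D$ and $\gamma>0$ such that, for all large $w$, there is a $D$-regular bipartite graph with $2^w$ vertices on each side in which every set $U$ of at most half of one side has at least $(1+\gamma)\abs U$ neighbours (see \cite{hlw}).

Let $z=C_2w$ for a large integer constant $C_2$. Take layers $V_1,\ldots,V_{3z}$ of size $2^w$, and join consecutive layers by copies of this graph, directed upwards. Replace every edge by a chain of $\ell=\ceil{w^{(1-\alpha)/\alpha}}$ cover relations, and call the resulting poset $P$. Its height is $\Theta(w\ell)=\Theta(w^{1/\alpha})$, and its girth is at least $\ell$.

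The logarithm of the size of a ball of radius $r$ is $\Ordo(1+\log r+r/\ell)$. It is also at most $\log\abs P=\Ordo(w)$. For $r\le w\ell$ we have $r/\ell\le r^\alpha$, and for $r\ge w\ell$ we have $w\le r^\alpha$. So $P$ has growth at most $2^{cr^\alpha}$ for a suitable $c$.

Consider a copy of $P$ in $2^{[n]}$. For $x\in[n]$, let $p_i(x)$ be the proportion of $V_i$ whose sets contain $x$. By regularity, this is nondecreasing in $i$. By expansion, $p_{i+1}\ge(1+\gamma)p_i$ when $p_i\le1/2$, and $1-p_i\ge(1+\gamma)(1-p_{i+1})$ when $p_{i+1}\ge1/2$. Thus $\min(p_i,1-p_i)$ decays geometrically on both sides of the place where $p_i$ passes $1/2$.

This has two consequences. First, for each $x$ the binary entropies of the numbers $p_i(x)$ sum to at most a constant $C_3$. Second, the indices $i$ with $0<p_i(x)<1$ are consecutive, and there are fewer than $z$ of them if $C_2$ is large.

The $2^w$ sets representing a layer are distinct. By subadditivity of entropy, for each $i$ the binary entropies of the numbers $p_i(x)$, $x\in[n]$, sum to at least $w$. Summing over $z<i\le2z$, we find at least $zw/C_3$ elements $x$ with $0<p_i(x)<1$ for some $i$ in this range. Each of them has $p_1(x)=0$ and $p_{3z}(x)=1$. So the sets at the two ends of a maximal chain of $P$ differ in size by at least $zw/C_3$. The middle $\floor{zw/C_3}$ levels are therefore $P$-free, and $zw=\Theta(h(P)^{2\alpha})$.
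\end{proof}

\end{document}
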